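# Existence, uniqueness and non-uniqueness for $|u_t|^{p(x)-2}u_t-\Delta_{m(x)}u=f$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akagi and Schimperna proved that this equation has a strong solution when $m$ is log-Hölder continuous and $p$ stays strictly below the Sobolev exponent $m^*$. We remove both hypotheses. We then prove $L^\infty$-contraction and uniqueness among all strong solutions, for continuous initial data and a large class of forces. For continuous data this answers a question of Hynd and Lindgren. Uniqueness also holds for generic data, but not for all data: for constant exponents with $m<N$, it holds for all data if and only if $p=2$ or $m=2$.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$ be a bounded open set and $Q=\Omega\times(0,T)$. Throughout, $p$ and $m$ are measurable functions on $\Omega$ whose essential bounds satisfy
$$1<p^-\le p^+<\infty,\qquad 1<m^-\le m^+<\infty .$$
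Put $\beta(r)=|r|^{p(x)-2}r$, $a(\xi)=|\xi|^{m(x)-2}\xi$ and $Aw=-\operatorname{div}a(\nabla w)$. We study
$$\beta(u_t)+Au=f\ \text{ in }Q,\qquad u=0\ \text{ on }\partial\Omega\times(0,T),\qquad u(0)=u_0. \tag{1}$$

Let $\mathcal V=L^{p(\cdot)}(Q)$ and $\mathcal V'=L^{p'(\cdot)}(Q)$. Let $X\subset W^{1,m^-}_0(\Omega)$ be the completion of $C_c^\infty(\Omega)$ in the norm $\|\nabla w\|_{L^{m(\cdot)}}$. For log-Hölder $m$ this is the usual space $W_0^{1,m(\cdot)}(\Omega)$. Let $C_0(\Omega)$ be the uniform closure of $C_c^\infty(\Omega)$.

A bounded map $u:[0,T]\to X$ is **admissible** if $u(t)=u(0)+\int_0^tu_t$ with $u_t\in\mathcal V$, and $Au\in\mathcal V'$. A **strong solution** is an admissible map with $u(0)=u_0$ that satisfies the equation a.e.

An admissible map is weakly continuous in $X$, and $u-u(0)$ is continuous in $L^{p(\cdot)}(\Omega)$. Under the hypotheses of [AS1], our definition therefore agrees with the one used there. For constant $p=m$ and $f=0$ it gives the weak solutions of [HL] on $(0,T)$.

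### Known results

*Existence.* For constant exponents the theory goes back to Barbu, Arai, Colli–Visintin and Colli; see [C] and the references in [AS1]. The main theorem of Akagi and Schimperna [AS1] gives a strong solution for all $(u_0,f)\in X\times\mathcal V'$, provided that
$$m\text{ is log-Hölder continuous},\qquad \operatorname*{ess\,inf}_\Omega\,(m^*-p)>0,\quad\text{where } m^*=\frac{Nm}{(N-m)_+}. \tag{2}$$
In [AS2] they treat more general nonlinearities of Musielak–Orlicz type, again by an Aubin–Lions compactness argument.

*Uniqueness.* This is classical if $p\equiv2$ or $m\equiv2$. Hynd [H] records the case of two nonlinear operators as open. For $|u_t|^{p-2}u_t=\Delta_pu$, Hynd and Lindgren [HL] note that "it is unknown whether weak solutions are unique or if each weak solution is a viscosity solution". For $p\ge2$ and suitable continuous data, [H] and [HL] show that *one* weak solution is the unique viscosity solution. Similarly, accretivity in $L^\infty$ [BH] singles out a semigroup solution.

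Non-uniqueness is known for other doubly nonlinear equations; see [OSS, §3] and its references. I know of no earlier example for (1).

### New results

**Theorem 1 (existence).** For every $(u_0,f)\in X\times\mathcal V'$, problem (1) has a strong solution. Neither condition in (2) is needed.

For $w\in L^\infty(\Omega)$ put $[w]=\big\||w|^{1/(p(\cdot)-1)}\big\|_\infty$. We consider two classes of forces $f\in\mathcal V'$.

- **(F1)** The map $f:[0,T]\to L^\infty(\Omega)$ is continuous and of bounded variation.
- **(F2)** We have $p^-\ge2$, the map $f:(0,T)\to L^\infty(\Omega)$ is strongly measurable, and $\int_0^T[f(t)]\,dt<\infty$.

**Theorem 2 (comparison and uniqueness).** Let $u,v$ be any strong solutions with data $(u_0,f)$ and $(v_0,g)$. Assume that $u_0$ or $v_0$ lies in $C_0(\Omega)$.

(a) If $f\le g$ and one of $f,g$ satisfies (F1), then for all $t$
$$\|(u(t)-v(t))^+\|_\infty\le\|(u_0-v_0)^+\|_\infty .$$

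(b) If $f$ and $g$ satisfy (F2), then for all $t$
$$\|(u(t)-v(t))^+\|_\infty\le\|(u_0-v_0)^+\|_\infty+2\int_0^t[(f-g)^+]\,ds .$$

In particular, (1) has exactly one strong solution if $u_0\in X\cap C_0(\Omega)$ and $f$ satisfies (F1) or (F2). If $m^->N$, this covers every $u_0\in X$.

Thus the weak solutions of [HL] are unique for every $p>1$ and all data in $W_0^{1,p}(\Omega)\cap C_0(\Omega)$. Under the hypotheses of [HL, Theorem 1.2], every weak solution is therefore the viscosity solution.

**Corollary 3 (generic uniqueness).** The data for which (1) has exactly one strong solution form a dense $G_\delta$ subset of $X\times\mathcal V'$. For fixed $f$ satisfying (F1) or (F2), the corresponding initial data form a dense $G_\delta$ subset of $X$.

**Theorem 4 (non-uniqueness).** Let $p,m$ be constant, with $m<N$. Strong solutions are unique for all $(u_0,f)\in X\times\mathcal V'$ if and only if $p=2$ or $m=2$.

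More precisely, let $p\ne2$, $m\ne2$ and $0<r<1/(p-1)$. Then there is $f\in C^\infty(\overline\Omega\times(0,T])$ with
$$f,\ t f_t\in L^{p'}(Q),\qquad \int_0^T\|f(t)\|_\infty^r\,dt<\infty,$$
for which (1) has two distinct strong solutions with $u_0=0$.

For constant $p>2$, condition (F2) is the endpoint $r=1/(p-1)$. The time integrability in (F2) is therefore sharp.

Two questions remain open here: uniqueness for every discontinuous $u_0\in X$ when $f=0$, and uniqueness for every $f\in\mathcal V'$ when $m\ge N$.

### Methods

The main new tool is Lemma 7, a maximum principle for admissible maps. Its proof uses the minimal energy of an obstacle problem as a Lyapunov functional, together with an inequality of Lewy–Stampacchia type. It lets us compare *every* strong solution with the implicit Euler scheme, in the spirit of the Crandall–Liggett, Bénilan and Kobayashi estimates for nonlinear semigroups.

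Theorem 1 uses the truncation method of Boccardo and Murat [BM]. Theorem 4 uses an unstable self-similar solution, a strategy developed for fluid equations by Jia–Šverák, Vishik and Albritton–Brué–Colombo; see [JS, ABC].

## 2. Preliminaries

We use the basic properties of variable exponent Lebesgue spaces from [DHHR]: Hölder's inequality, duality, reflexivity and density of test functions. None of them requires continuity of the exponent.

The space $X$ is reflexive and embeds compactly in $L^1(\Omega)$. The energy
$$E(w)=\int_\Omega\frac{|\nabla w|^{m(x)}}{m(x)}\,dx$$
is continuous, strictly convex and superlinear on $X$. Its derivative is $A:X\to X^*$. Let $T_c(r)=\max(-c,\min(r,c))$.

**(P1)** If $w\in X$ and $c\ge0$, then $(w-c)^+\in X$ and $T_cw\in X$. Moreover $T_cw\to w$ in $X$ as $c\to\infty$.

**(P2)** If $\ell\in X^*$ equals $\xi\in L^1(\Omega)$ as a distribution, then $\langle\ell,w\rangle=\int\xi w$ for all $w\in X$ with $\xi w\in L^1$.

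To see these, note that by mollification compactly supported Lipschitz functions lie in $X$ and satisfy the identity in (P2). Take $\phi_j\in C_c^\infty$ with $\phi_j\to w$ in $X$ and a.e. Then $(\phi_j-c)^+$ and $T_c\phi_j$ are bounded in $X$, so they converge weakly in $X$ to $(w-c)^+$ and $T_cw$. The remaining claims follow by dominated convergence, first in $j$ and then in $c$.

**(P3)** Let $w_1,w_2\in X$ with $Aw_1,Aw_2\in L^1$, and let $c\ge0$. If $Aw_1\le Aw_2$ a.e. on $\{w_1>w_2+c\}$, then $w_1\le w_2+c$.

Indeed, test with $\varphi=T_1((w_1-w_2-c)^+)$. Strict monotonicity of $a$ gives $\nabla\varphi=0$, so $\varphi=0$.

We extend functions of time by their initial value to $t<0$, and put $D_\delta u(t)=(u(t)-u(t-\delta))/\delta$.

**(P4)** If $u$ is admissible, then $D_\delta u\to u_t$ in $\mathcal V$ as $\delta\downarrow0$.

Indeed, $p$ does not depend on $t$, so time translations form a strongly continuous group of isometries of $L^{p(\cdot)}(\Omega\times\mathbb R)$. The function $D_\delta u$ is an average of translates of $u_t$.

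The next lemma is a version of the chain rule of [AS1].

**Lemma 5.** If $u$ is admissible, then for all $t_1\in(0,T]$
$$E(u(t_1))-E(u(0))=\int_0^{t_1}\!\!\int_\Omega Au\;u_t .$$

*Proof.* By convexity and (P2), for a.e. $t$,
$$E(u(t))-E(u(t-\delta))\le\delta\int_\Omega Au(t)\,D_\delta u(t).$$
Integration gives
$$\frac1\delta\int_{t_1-\delta}^{t_1}E(u)\,dt-E(u(0))\le\int_0^{t_1}\!\!\int_\Omega Au\,D_\delta u .$$
Lower semicontinuity of $E(u(\cdot))$ and (P4) give "$\le$". The same inequality for the admissible map $t\mapsto u(t_1-t)$ gives "$\ge$". ∎

## 3. Existence

**Lemma 6.** Let $u^j,\bar u^j:[0,T]\to X$ be measurable and uniformly bounded, with $u^j(t)=u^j(0)+\int_0^tu^j_t$ and $(u^j_t)$ bounded in $\mathcal V$. Assume that

- $u^j(0)\to u_0$ in $X$ and $\sup_t\|u^j(t)-\bar u^j(t)\|_{L^1}\to0$;
- $f^j:=\beta(u^j_t)+A\bar u^j$ converges to $f$ in $\mathcal V'$;
- the following energy inequality holds:
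$$\iint_Q|u^j_t|^{p}+E(u^j(T))\le E(u^j(0))+\iint_Qf^ju^j_t. \tag{3}$$

Then a subsequence of $(u^j)$ converges in $C([0,T];L^1(\Omega))$ to a strong solution with data $(u_0,f)$.

In particular, this conclusion holds for any strong solutions $u^j$ whose data converge to $(u_0,f)$ in $X\times\mathcal V'$.

*Proof.* By the Arzelà–Ascoli theorem and reflexivity, along a subsequence:

- $u^j\to u$ in $C([0,T];L^1)$, and $u^j(t)\rightharpoonup u(t)$ in $X$ for every $t$;
- $\bar u^j\to u$ a.e. in $Q$, and $u^j_t\rightharpoonup u_t$ in $\mathcal V$;
- $\beta(u^j_t)\rightharpoonup\zeta$ and $A\bar u^j\rightharpoonup f-\zeta$ in $\mathcal V'$.

Let $\varphi_j=T_1(\bar u^j-u)$. By bounded convergence, $\varphi_j\to0$ strongly in $\mathcal V$. Also $\nabla\varphi_j\rightharpoonup0$ in $L^{m(\cdot)}(Q)^N$. Hence
$$\iint_Q\big(a(\nabla\bar u^j)-a(\nabla u)\big)\cdot\nabla\varphi_j=\iint_QA\bar u^j\,\varphi_j-\iint_Qa(\nabla u)\cdot\nabla\varphi_j\to0 .$$

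The integrand on the left is nonnegative, so it tends to $0$ a.e. along a further subsequence. At a.e. point we eventually have $\nabla\varphi_j=\nabla\bar u^j-\nabla u$. Strict monotonicity then gives $\nabla\bar u^j\to\nabla u$ a.e. Thus $a(\nabla\bar u^j)\rightharpoonup a(\nabla u)$ in $L^{m'(\cdot)}(Q)^N$, and $Au=f-\zeta$. In particular $u$ is admissible.

By (3) and Lemma 5,
$$\limsup_j\iint_Q\beta(u^j_t)u^j_t\le\iint_Qfu_t+E(u_0)-E(u(T))=\iint_Q\zeta u_t .$$
By monotonicity, $\iint_Q(\zeta-\beta(w))(u_t-w)\ge0$ for all $w\in\mathcal V$. Taking $w=u_t\pm\varepsilon\phi$ with $\phi\in\mathcal V$ and letting $\varepsilon\downarrow0$ gives $\zeta=\beta(u_t)$.

For the last assertion take $\bar u^j=u^j$. Lemma 5 and Young's inequality give (3) and the uniform bounds. ∎

**Proof of Theorem 1.** Let $\tau=T/j$, $h_0\in X$ and $k_1,\dots,k_j\in L^{p'(\cdot)}(\Omega)$. Given $h_{n-1}$, minimize the coercive convex functional
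$$d\mapsto\tau\int_\Omega\Big(\frac{|d|^p}{p}-k_nd\Big)+E(h_{n-1}+\tau d)$$
over the reflexive space $X\cap L^{p(\cdot)}(\Omega)$. The minimizer $d_n$ solves the implicit Euler scheme
$$h_n=h_{n-1}+\tau d_n,\qquad \beta(d_n)+Ah_n=k_n. \tag{4}$$
By convexity and (P2),
$$\tau\int_\Omega|d_n|^p+E(h_n)\le E(h_{n-1})+\tau\int_\Omega k_nd_n. \tag{5}$$

Now take $h_0=u_0$, and let $k_n$ be the mean of $f$ over $((n-1)\tau,n\tau]$. Let $u^j$ be the piecewise affine interpolant of the $h_n$. Let $\bar u^j$ and $f^j$ be the piecewise constant interpolants of the $h_n$ and the $k_n$.

By Jensen's inequality and density of $C_c(Q)$, we have $f^j\to f$ in $\mathcal V'$. Summing (5) and using Young's inequality gives (3) and the uniform bounds required in Lemma 6. Finally, $\|u^j(t)-\bar u^j(t)\|_{L^1}\le C\tau^{1-1/p^-}$. So Lemma 6 applies. ∎

## 4. A maximum principle for admissible maps

For smooth functions, one would prove the next lemma by looking at a maximum point of $u-h$. Here $u$ need not be continuous, and the hypothesis holds only almost everywhere.

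**Lemma 7.** Let $u$ be admissible, and let $h\in X$ with $Ah\in L^{p'(\cdot)}(\Omega)$. Let $b:[0,T]\to[0,\infty)$ be absolutely continuous, with $b'$ bounded below. Suppose that $u(0)\le h+b(0)$ and
$$u_t\le b'\quad\text{a.e. on }\{Au>Ah\}\cap\{u\ge h+b\}. \tag{6}$$
Then $u(t)\le h+b(t)$ for all $t\in[0,T]$.

*Proof.* Put $z=u-b$ and $g=(Au-Ah)^+\in\mathcal V'$. For $y\in X$ define
$$J(y)=E(y)-E(h)-\langle Ah,y-h\rangle .$$
This functional is convex, coercive and nonnegative, and it vanishes only at $h$. Set
$$G(t)=\min\{J(y):\ y\in X,\ y\ge z(t)\}.$$

The competitor $h+(z(t)-h)^+$ lies in $X$ by (P1), so $G$ is bounded. Weak compactness of minimizers and continuity of $z$ in $L^1$ show that $G$ is lower semicontinuous. Moreover, $G(t)=0$ if and only if $z(t)\le h$. Thus $G(0)=0$, and we must show that $G\equiv0$.

*Step 1: the obstacle problem.* Fix $t$ with $Au(t)\in L^{p'(\cdot)}(\Omega)$. The functional
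$$y\mapsto J(y)+\int_\Omega g(t)\,(z(t)-y)^+$$
is proper, convex, lower semicontinuous and coercive on $X$. Let $y$ be a minimizer, and put $\mu=Ay-Ah$. The variations $y\pm\varepsilon\varphi$ with $0\le\varphi\in C_c^\infty(\Omega)$ give
$$g(t)\mathbf 1_{\{z(t)>y\}}\le\mu\le g(t)\mathbf 1_{\{z(t)\ge y\}}$$
in distributions. Hence $\mu$ is a function, and these bounds hold a.e.

On $\{u(t)>y+b(t)\}$ we have $Ay=Ah+g(t)\ge Au(t)$. So (P3) gives $y\ge z(t)$, and in particular $G(t)\le J(y)$. Since $Ay\ge Ah$, (P3) also gives $y\ge h$. Consequently,
$$y=z(t)\ \text{ a.e. on }\{\mu>0\},\qquad 0\le\mu\le\tilde g(t),\quad\text{where }\tilde g=g\mathbf 1_{\{z\ge h\}}.$$

*Step 2: comparing two times.* Let $s\le T$, and let $\hat y\in X$ satisfy $\hat y\ge z(s)$. On $\{\mu>0\}$ we have $\hat y-y\ge z(s)-z(t)$. By convexity, (P1) and (P2),
$$J(\hat y)-J(y)\ge\lim_{c\to\infty}\int_\Omega\mu\,T_c(\hat y-y)\ge-\int_\Omega\tilde g(t)\,(z(t)-z(s))^+ .$$
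Therefore, for a.e. $t$ and every $s$,
$$G(t)-G(s)\le\int_\Omega\tilde g(t)\,(z(t)-z(s))^+ .$$

*Step 3: conclusion.* Take $s=t-\delta$ and integrate over $t\in(0,t_1)$. Since $G=0$ for $t\le0$,
$$\frac1\delta\int_{t_1-\delta}^{t_1}G\,dt\le\iint_Q\tilde g\,(D_\delta z)^+ .$$

As $\delta\downarrow0$, we have $D_\delta z\to z_t$ in measure. Because $b'$ is bounded below, the integrand on the right is at most $\tilde g(|D_\delta u|+C)$. This majorant converges in $L^1(Q)$ by (P4). So the right side tends to $\iint_Q\tilde g\,(z_t)^+$, which is zero by (6). Lower semicontinuity gives $G(t_1)=0$. ∎

## 5. Comparison and uniqueness

We first approximate continuous data, using Stampacchia's level set argument.

**Lemma 8.** Every function in $C_0(\Omega)$ is a uniform limit of functions $h\in X$ with $Ah\in L^\infty(\Omega)$.

*Proof.* It suffices to approximate $\phi\in C_c^\infty(\Omega)$. For $\lambda>0$, let $h$ minimize $E(h)+\lambda\int|h-\phi|$ over $X$. Then $|Ah|\le\lambda$.

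For $c\ge0$ put $w_c=(h-\phi-c)^+$, $\Omega_c=\{w_c>0\}$ and $Y(c)=\int w_c$. Comparing $h$ with $h-w_c$ gives
$$\int_{\Omega_c}\frac{|\nabla h|^m}{m}+\lambda Y(c)\le\int_{\Omega_c}\frac{|\nabla\phi|^m}{m}\le C|\Omega_c| .$$
Here and below, $C$ is independent of $c$ and $\lambda$. Hence $Y(0)\le C/\lambda$ and $\|\nabla w_c\|_{L^1}\le C|\Omega_c|$.

The Sobolev inequality in $W_0^{1,1}$ gives $Y(c)\le C|\Omega_c|^{1+1/N}$. Since $Y'(c)=-|\Omega_c|$ a.e., we obtain $(Y^{1/(N+1)})'\le-1/C$ as long as $Y>0$. Thus $h-\phi\le C\lambda^{-1/(N+1)}$. The lower bound follows by symmetry. Let $\lambda\to\infty$. ∎

**Proposition 9.** Let $k$ satisfy (F1), and let $\rho,\sigma\in L^1(0,T)$ be nonnegative. Let $u,v$ be admissible, with $u(0)$ or $v(0)$ in $C_0(\Omega)$. Suppose that
$$\beta(u_t-\rho)+Au\le k\le\beta(v_t+\sigma)+Av\quad\text{a.e. in }Q.$$
Then for all $t$
$$\|(u(t)-v(t))^+\|_\infty\le\|(u(0)-v(0))^+\|_\infty+\int_0^t(\rho+\sigma).$$

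*Proof.* We may assume that $M_0=\|(u(0)-v(0))^+\|_\infty$ is finite. Fix $\varepsilon>0$. Lemma 8 gives $h_0\in X$ with $Ah_0\in L^\infty$, and constants $c,c'\ge0$, such that
$$u(0)\le h_0+c,\qquad v(0)\ge h_0-c',\qquad c+c'\le M_0+2\varepsilon .$$
Let $h_n,d_n$ solve (4) with $k_n=k(n\tau)$. Define $d_0\in L^\infty$ by $\beta(d_0)+Ah_0=k_0$.

*Step 1: the discrete velocities are bounded.* Define $L_n\ge1$ by
$$L_0=\max(1,\|d_0\|_\infty),\qquad L_n^{p^--1}=L_{n-1}^{p^--1}+\|k_n-k_{n-1}\|_\infty .$$
For $r\ge1$ we have $\beta'(r)\ge(p^--1)r^{p^--2}$. Hence $\beta(L_n)-\beta(L_{n-1})\ge\|k_n-k_{n-1}\|_\infty$.

Suppose $|d_{n-1}|\le L_{n-1}$. On $\{h_n>h_{n-1}+\tau L_n\}$ we then have
$$Ah_n-Ah_{n-1}=k_n-k_{n-1}-\beta(d_n)+\beta(d_{n-1})\le0 .$$
By (P3), $d_n\le L_n$, and by symmetry $|d_n|\le L_n$. Since $k$ has bounded variation, $|d_n|\le L$ with $L$ independent of $n$ and $\tau$. Enlarge $L$ so that also $|\beta^{-1}(k(t)-Ah_0)|\le L$ for all $t$.

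*Step 2: barriers.* Fix $\eta>0$. The map $k$ is uniformly continuous. On bounded intervals, $\beta^{-1}$ is bounded and uniformly continuous, uniformly in $x$. So there is $K$, independent of $\tau$, such that $L|s|\le\eta+Ks^2$ for all real $s$, and
$$\big|\beta^{-1}\big(\beta(d_n)+k(t)-k_n\big)-d_n\big|\le\eta+K(t-n\tau)^2 .$$

On $\{Au>Ah_n\}$ we have $\beta(u_t-\rho)\le k-Ah_n=\beta(d_n)+k-k_n$. Therefore
$$u_t\le\rho+d_n+\eta+K(t-n\tau)^2\quad\text{a.e. on }\{Au>Ah_n\}. \tag{7}$$

Put $R(t)=c+\int_0^t\rho$ and
$$b_n(t)=\eta(1+t)+Ke^t\big((t-n\tau)^2+n\tau^2\big).$$
Then $b_0(t)\ge Lt$ and $b_n(0)\ge Ln\tau$. For $n\ge1$, direct computation gives
$$b_n'=\frac{b_{n-1}-b_n}{\tau}+\eta+Ke^t\big((t-n\tau)^2+n\tau^2\big). \tag{8}$$

*Step 3: induction.* We claim that
$$u(t)\le h_n+R(t)+b_n(t)\qquad\text{for all }t\in[0,T],\ 0\le n\le T/\tau. \tag{9}$$

On $\{Au>Ah_0\}$ we have $u_t\le\rho+L$. Lemma 7 with $h=h_0$ and $b=R+Lt$ therefore gives (9) for $n=0$.

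Assume (9) for $n-1$. On $\{u\ge h_n+R+b_n\}$ we then have
$$\tau d_n=h_n-h_{n-1}\le b_{n-1}-b_n .$$
Together with (7) and (8), this verifies (6) for $h=h_n$ and $b=R+b_n$. Also
$$u(0)\le h_0+c\le h_n+Ln\tau+c\le h_n+b(0).$$
Lemma 7 gives (9) for $n$.

*Step 4: conclusion.* The same argument, applied to $-v$, $-k$ and $-h_n$, gives
$$v(t)\ge h_n-c'-\int_0^t\sigma-b_n(t).$$
Given $t$, choose $n$ with $|t-n\tau|\le\tau$ and subtract:
$$u(t)-v(t)\le M_0+2\varepsilon+\int_0^t(\rho+\sigma)+2\eta(1+T)+2Ke^T(\tau^2+T\tau).$$
Let $\tau\to0$, then $\eta\to0$, then $\varepsilon\to0$. ∎

**Proof of Theorem 2.** For (a), apply Proposition 9 with $\rho=\sigma=0$ and with $k=f$ or $k=g$.

For (b), note that $p^-\ge2$ makes $[\,\cdot\,]$ subadditive. Also
$$[w]\le\|w\|_\infty^{1/(p^+-1)}+\|w\|_\infty^{1/(p^--1)},$$
and both exponents are at most $1$.

It follows that there are $k\in C^1([0,T];L^\infty(\Omega))$ with $\int_0^T[f-k]\,dt$ arbitrarily small. To construct them, first replace $f(t)$ by $0$ when $\|f(t)\|_\infty>j$; the error tends to zero as $j\to\infty$ by dominated convergence. Then mollify in time, which converges in $L^1(0,T;L^\infty(\Omega))$.

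For $p\ge2$, $r\in\mathbb R$ and $s\ge0$ we have
$$\beta(r+s)-\beta(r)\ge2^{2-p}s^{p-1}\ge(s/2)^{p-1}.$$
So Proposition 9 applies with
$$\rho=2[f-k],\qquad \sigma=2[(k-g)^+]\le2[f-k]+2[(f-g)^+].$$
Letting $\int_0^T[f-k]\,dt\to0$ proves (b).

Finally, if $m^->N$, then $X\subset C_0(\Omega)$ by Morrey's inequality. ∎

**Proof of Corollary 3.** Let $\mathcal B_n$ be the set of data admitting two strong solutions at distance at least $1/n$ in $C([0,T];L^1)$. By Lemma 6, $\mathcal B_n$ is closed. By Theorem 1, the data with exactly one solution form the complement of $\bigcup_n\mathcal B_n$, which is a $G_\delta$ set. By Theorem 2, it contains the dense set $C_c^\infty(\Omega)\times C_c^\infty(Q)$. The proof for fixed $f$ is the same. ∎

## 6. Proof of Theorem 4

We first recall the classical cases. Let $w=u-v$ be the difference of two solutions with the same data. If $p=2$, then (P2) gives
$$\frac{d}{dt}\|w\|_{L^2}^2=-2\langle Au-Av,w\rangle\le0.$$
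If $m=2$, then $w$ is admissible, and Lemma 5 gives
$$E(w(t))=-\int_0^t\!\!\int_\Omega(\beta(u_t)-\beta(v_t))\,w_t\le0.$$
In both cases $w=0$.

From now on $p\ne2$, $m\ne2$ and $m<N$. We may assume $0\in\Omega$. We construct a self-similar solution and a larger self-similar subsolution, both starting from $0$. Theorem 2 then produces a second solution above the subsolution.

### Step 1. Self-similar variables

For $\alpha>0$ put
$$\gamma=\frac{p-1+\alpha(p-m)}{m},\qquad\kappa=\frac\alpha\gamma,\qquad\nu=\gamma(N-m)-\alpha m .$$
Fix $\alpha$ so small that
$$\gamma>0,\qquad\kappa\le\tfrac12,\qquad\nu>0,\qquad r(1+\alpha)(p-1)<1 .$$

Let $\lambda>0$ be a parameter to be chosen, and define $\ell>0$ by $\lambda=\gamma^{p-1}\ell^m$. For $Z\in C^1_c(\mathbb R)$ with $a(Z')$ Lipschitz, set
$$u_Z(x,t)=t^{-\alpha}Z(s),\qquad s=\log\frac{|x|}{\ell t^\gamma}.$$
Since $\alpha(m-1)+\gamma m=(1+\alpha)(p-1)$, the radial formula for the $m$-Laplacian gives
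$$\beta(\partial_tu_Z)+Au_Z=-t^{-(1+\alpha)(p-1)}\ell^{-m}e^{-ms}\,\mathcal N(Z), \tag{10}$$
where
$$\mathcal N(Z)=(a(Z'))'+(N-m)a(Z')+\lambda e^{ms}\beta(Z'+\kappa Z).$$
Scaling and the identity $\gamma N-(1+\alpha)p=\nu-1$ give
$$\int_{\mathbb R^N}|\nabla u_Z|^m\,dx=C_Z\,t^\nu,\qquad\int_{\mathbb R^N}|\partial_tu_Z|^p\,dx=C'_Z\,t^{\nu-1}. \tag{11}$$

Suppose $U$ is a profile for which $P=U'$ and $S=U'+\kappa U$ do not vanish on $[-1,1]$. On this interval define
$$B=(m-1)|P|^{m-2},\qquad H=\lambda(p-1)e^{ms}|S|^{p-2},\qquad\omega(s)=\exp\int_0^s\Big(N-m+\frac HB\Big).$$
If $U$ is smooth, the linearization of $\mathcal N$ at $U$ is
$$\mathcal LW=\omega^{-1}(\omega BW')'+\kappa HW .$$

### Step 2. An unstable profile

We find $\lambda$, a smooth $U$ as above, and $\phi\in H_0^1(-1,1)$ such that
$$\int_{-1}^1\omega B\,\phi'^2\,ds<\kappa\int_{-1}^1\omega H\,\phi^2\,ds. \tag{12}$$
The idea is to give $U$ a corner at which both $B$ and $H$ drop by the same small factor. This is where $p\ne2$ and $m\ne2$ are used.

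Put
$$M=e^m2^{|m-2|+|p-2|},\qquad\Lambda=\frac{8M^2}{\kappa},\qquad\delta=e^{-2(N+M^2\Lambda)} .$$
Define the nonzero numbers
$$P_-=\frac1{\delta^{1/(m-2)}-1},\qquad S_-=\frac1{\delta^{1/(p-2)}-1},\qquad P_+=P_-+1,\qquad S_+=S_-+1 .$$
Then $P_+/P_-=\delta^{1/(m-2)}$ and $S_+/S_-=\delta^{1/(p-2)}$.

Set $U(0)=(S_--P_-)/\kappa=(S_+-P_+)/\kappa$. On each half-line $\pm s>0$, continue $U$ by solving
$$U'=P_\pm\quad\text{if }|P_\pm|\le|S_\pm|,\qquad\qquad U'+\kappa U=S_\pm\quad\text{otherwise}.$$
In the first case $P=P_\pm$ and $S=S_\pm+\kappa P_\pm s$. In the second case $S=S_\pm$ and $P=P_\pm e^{-\kappa s}$. Since $\kappa\le\frac12$, in both cases $P/P_\pm$ and $S/S_\pm$ lie in $[\frac12,2]$ for $0<\pm s\le1$.

Let $B_0=(m-1)|P_-|^{m-2}$, and choose $\lambda$ so that $\lambda(p-1)|S_-|^{p-2}=\Lambda B_0$. Then
$$\frac B{B_0},\ \frac H{\Lambda B_0}\in[M^{-1},M]\ \text{ on }[-1,0),\qquad\frac B{\delta B_0},\ \frac H{\delta\Lambda B_0}\in[M^{-1},M]\ \text{ on }(0,1].$$
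In particular $0<\omega'/\omega\le N+M^2\Lambda$. So $\omega$ is increasing, and $\delta\,\omega(1)\le\omega_*:=\omega(-\frac12)$.

Let $\phi$ equal $1$ on $[-\frac12,0]$, vanish at $\pm1$, and be affine on the two remaining intervals. Then
$$\int_{-1}^1\omega B\phi'^2\le2MB_0\omega_*+\delta MB_0\,\omega(1)\le3MB_0\omega_*,$$
whereas
$$\kappa\int_{-1}^1\omega H\phi^2\ge\frac{\kappa\Lambda B_0\omega_*}{2M}=4MB_0\omega_* .$$
This proves (12) for the profile with a corner.

On a neighbourhood of $[-1,1]$, each of $P$ and $S$ has constant sign and is bounded away from $0$ and $\infty$. Mollifying $U$ mollifies $P$ and $S$. It therefore preserves these bounds, and the resulting $B,H,\omega$ converge boundedly a.e. Hence (12) persists for a sufficiently fine mollification, which we again call $U$.

### Step 3. Extension of the profile

We modify $U$ outside $[-1,1]$ so that $U$, $a(P)$ and $\beta(S)$ all lie in $C_c^\infty(\mathbb R)$.

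Choose $s_*\in(1,2)$ close to $1$ at which $U$, $P$ and $S$ are all nonzero. Continue $q=U'/U$ smoothly from a neighbourhood of $s_*$ to $[s_*,3)$ so that:

- $q=-(3-s)^{-2}$ near $3$;
- $q$ takes the values $0$ and $-\kappa$ only at finitely many points $s_i$;
- near each such point, $q(s)-q(s_i)=\pm\operatorname{sgn}(s-s_i)\,e^{-1/|s-s_i|}$.

Define $U(s)=U(s_*)\exp\int_{s_*}^sq$ on $[s_*,3)$, and $U=0$ on $[3,\infty)$. On $[s_*,3)$ we have $P=qU$ and $S=(q+\kappa)U$, and near $3$ we have $U=Ce^{-1/(3-s)}$. Thus $U$, $a(P)$ and $\beta(S)$ are smooth, including at the points $s_i$ and at $3$.

Proceed in the same way on the left, with $q=(3+s)^{-2}$ near $-3$. Then $\mathcal N(U)\in C_c^\infty(\mathbb R)$.

### Step 4. A larger subsolution

By (12), the first Dirichlet eigenvalue $\theta$ of
$$-(\omega B\psi')'=\theta\kappa\,\omega H\psi\quad\text{on }(-1,1)$$
lies in $(0,1)$. Its eigenfunction $\psi$ is smooth on $[-1,1]$, positive in the interior, and satisfies $\psi'(\pm1)\ne0$.

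For $\eta>0$, put $W=\psi^2/(\psi+\eta)$ on $[-1,1]$ and $W=0$ elsewhere. Then $W\in C^{1,1}(\mathbb R)$, and on $[-1,1]$
$$\mathcal LW=\frac{2\eta^2B\psi'^2}{(\psi+\eta)^3}+\kappa HW\Big(1-\theta-\frac{\theta\eta}{\psi+\eta}\Big).$$

Where $\psi\ge\eta/(1-\theta)$, the second term is positive and the first is nonnegative. For small $\eta$, the remaining points are close to $\pm1$. There the first term is at least $c/\eta$ and the second is at least $-C\eta$, with $c,C>0$ independent of $\eta$. So we can fix $\eta$ with $\mathcal LW>0$ on all of $[-1,1]$.

Since $P$ and $S$ do not vanish on $[-1,1]$, we have, uniformly on this interval,
$$\mathcal N(U+\varepsilon W)=\mathcal N(U)+\varepsilon\mathcal LW+O(\varepsilon^2).$$
Fix a small $\varepsilon>0$. Then $a(U'+\varepsilon W')$ is Lipschitz on $\mathbb R$, and
$$\mathcal N(U+\varepsilon W)\ge\mathcal N(U)\quad\text{a.e. on }\mathbb R. \tag{13}$$

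### Step 5. Two solutions

Put
$$v=u_U,\qquad\underline u=u_{U+\varepsilon W},\qquad f=\beta(v_t)+Av .$$
Choose $T_0\in(0,T/2]$ so that their spatial supports lie in $\Omega$ for $0<t\le2T_0$. By (10) and Step 3,
$$f(x,t)=t^{-(1+\alpha)(p-1)}F(x/t^\gamma)\quad\text{with }F\in C_c^\infty(\mathbb R^N).$$
The function $tf_t$ has the same form. Hence $\int(|f|^{p'}+|tf_t|^{p'})\,dx=Ct^{\nu-1}$, which is integrable at $t=0$. By the choice of $\alpha$, so is $\|f(t)\|_\infty^r$.

By (11), $v$ is a strong solution on $[0,T_0]$ with data $(0,f)$. By (10) and (13),
$$\beta(\underline u_t)+A\underline u\le f .$$

Let $t_j\downarrow0$ with $t_j\le T_0$. By Theorem 1 there is a strong solution $u^j$ on $[0,T_0]$ with initial value $\underline u(t_j)\in C_c^1(\Omega)$ and force $f(\cdot,\cdot+t_j)$. This force is smooth, so it satisfies (F1). The map $\underline u(\cdot+t_j)$ is a strong solution with the same initial value and a smaller force. Theorem 2(a) gives
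$$u^j(t)\ge\underline u(t+t_j)\qquad(0\le t\le T_0).$$

By (11), $\underline u(t_j)\to0$ in $X$. The shifted forces converge to $f$ in $L^{p'}(\Omega\times(0,T_0))$. By Lemma 6, a subsequence of $(u^j)$ converges to a strong solution $u$ with data $(0,f)$, and $u\ge\underline u$. Therefore
$$\|u(t)-v(t)\|_\infty\ge\varepsilon\,t^{-\alpha}\max W>0\qquad(0<t\le T_0).$$

Finally, multiply $f$ by a smooth function of $t$ that equals $1$ on $[0,T_0]$ and vanishes for $t\ge2T_0$. Continue both solutions from $T_0$ to $T$ by Theorem 1. ∎
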